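\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Kset}{\mathcal K}
\newcommand{\Dcone}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof of exponential loss of memory for random
Lasota--Yorke convex maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui and Lepp\"anen proved quenched and annealed exponential loss of memory
for i.i.d.\ compositions of piecewise convex interval maps that expand on
average at the origin. We give a short, self-contained proof of their
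theorem. It uses a coupling in which the coupled mass is allowed to be
negative. The coupling then obeys a linear recursion in two variables, and
the theorem follows by taking expectations. The constants are explicit, and
the same recursion gives decay in the bounded variation norm.
\end{abstract}

\section{Introduction}

A sequence of interval maps with transfer operators $L_1,L_2,\ldots$ loses
memory if
\[
\norm{L_n\cdots L_1(f-g)}_{L^1}\longrightarrow0
\]
whenever $f$ and $g$ are sufficiently regular probability densities. A
coupling proof repeatedly subtracts the same function from both evolving
densities while keeping them non-negative. Their difference is unaffected,
and its norm is at most the total mass that is left.

Lasota and Yorke \cite{LY82} proved exactness for piecewise convex maps whose
branches start from zero with positive slope and whose slope at the origin
exceeds one. For sequential compositions of such maps, with a full and
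uniformly expanding first branch, exponential memory loss is due to Cui
\cite{Cui21}. Stenlund and Sulku \cite{SS14} developed a coupling for random
circle maps that expand only on average. Building on these works, Cui and
Lepp\"anen \cite[Theorem~2.1]{CL26} showed that, for i.i.d.\ convex maps,
uniform expansion of the first branch can be weakened to
\[
\E(\lambda^{-1})<1,
\]
where $\lambda$ is the random slope at the origin.

Their proof, the only one we know of, cuts time into blocks of fixed length
and follows the mass $m$ of the uncoupled densities together with a bound $h$
on their height. A positive constant is subtracted after a block only if two
tests are passed: the ratio $h/m$ must be below a threshold, and the block
must expand enough at the origin. The resulting recursion for $(m,h)$ is
nonlinear. Its analysis uses a lower bound on the probability of a good
block, a weighted sum $m+\varepsilon h$, and separate conditional estimates
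for small and large $h/m$, much as in the proof of Harris' theorem by Hairer
and Mattingly \cite{HM11}.

We observe that these steps can all be dropped, because \emph{the subtracted
constant need not be positive}. After any block, a non-negative non-increasing
function of mass $m$ and height at most $h$ lies between the constants
\[
\kappa(m-Sh)\qquad\text{and}\qquad Rm+Sh.
\]
Here $\kappa\in(0,1)$ is deterministic, and $R,S\ge0$ depend only on the
block. We subtract the lower bound after every block, whatever its sign. This
may increase the mass, but it makes the recursion linear:
\begin{equation}\label{eq:matrix}
\begin{pmatrix}m\\h\end{pmatrix}\longmapsto
\begin{pmatrix}1-\kappa&\kappa S\\R&2S\end{pmatrix}
\begin{pmatrix}m\\h\end{pmatrix}.
\end{equation}
By independence, the expectations of $m$ and $h$ evolve under the mean matrix.
As the block length grows, $\E R$ stays bounded and $\E S$ tends to zero. The
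error $\kappa Sh$ carries the same factor $\kappa$ as the gain $\kappa m$, so
for long blocks the mean matrix has spectral radius less than one, however
small $\kappa$ is.

Our contribution is this signed coupling and the unconditional form of the
lower bound behind it. The other ingredients are known, and we reprove what we
use. Preservation of monotonicity and the height inequality go back to
\cite{LY82}. From \cite{CL26} we take the fixed blocks, the pair $(m,h)$, the
use of the first branch for a lower bound, and the summation that produces the
quenched coefficient. Linear systems of two inequalities, for a strong and a
weak norm, were used to estimate convergence to equilibrium by Galatolo,
Nisoli and Saussol \cite{GNS15}; see also the Doeblin--Harris argument in
\cite[Section~6]{FGM23}.

Section~2 gives the hypotheses and the theorem. The coupling is constructed in
Section~3 and averaged in Section~4, which completes the proof. Section~5
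records a consequence for the bounded variation norm.

\section{Setting and main result}

Consider maps $T_\xi:[0,1]\to[0,1]$ indexed by a probability space
$(\Omega,\mathcal A,\eta)$, with $T_\xi(x)$ jointly measurable in $(\xi,x)$.
The environment $\omega=(\omega_1,\omega_2,\ldots)$ has law
$\Pp=\eta^{\otimes\mathbb N}$. We write $\E$ for the corresponding
expectation and $\sigma$ for the left shift. Fix constants $M_1>1$ and $M>0$.
For almost every $\xi$ we impose the hypotheses of \cite{CL26}.

\medskip
\noindent\emph{(H1) Piecewise convexity.}
There are points $0=a_{\xi,0}<\cdots<a_{\xi,N_\xi}=1$ such that, for
$1\le i\le N_\xi$, the map $T_\xi$ is $C^1$ and convex on
$(a_{\xi,i-1},a_{\xi,i})$, with
\[
T_\xi(a_{\xi,i-1}+)=0,\qquad T_\xi'(a_{\xi,i-1}+)>0.
\]
The image of $(0,a_{\xi,1})$ is $(0,1)$.

\medskip
\noindent\emph{(H2) Uniform bounds.}
\[
T_\xi'(a_{\xi,1}-)\le M_1,\qquad
\sum_{i=2}^{N_\xi}\frac1{a_{\xi,i-1}\,T_\xi'(a_{\xi,i-1}+)}\le M.
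\]

\medskip
\noindent\emph{(H3) Local average expansion.}
The slope $\lambda_\xi=T_\xi'(0+)$ satisfies
$\theta:=\int\lambda_\xi^{-1}\,d\eta(\xi)<1$.

\medskip
A uniform bound $a_{\xi,1}\ge a$ is also listed in \cite{CL26}. It holds
automatically with $a=1/M_1$, and we do not use it. After removing a null set
from $\Omega$, we may suppose that (H1) and (H2) hold for every $\xi$.

The $i$th branch of $T_\xi$ is an increasing $C^1$ diffeomorphism onto an open
interval $J_{\xi,i}$ with left endpoint $0$. If $b_{\xi,i}$ is its inverse,
the transfer operator with respect to Lebesgue measure is
\begin{equation}\label{eq:transfer}
L_\xi u(y)=\sum_{i=1}^{N_\xi}\one_{J_{\xi,i}}(y)\,
\frac{u(b_{\xi,i}(y))}{T_\xi'(b_{\xi,i}(y))},\qquad 0<y<1.
\end{equation}
We read this formula pointwise. By a change of variables, $L_\xi$ preserves
integrals and does not increase the $L^1$ norm $\norm{\cdot}_1$. Put
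$\Lop_\omega^n=L_{\omega_n}\cdots L_{\omega_1}$, with $\Lop_\omega^0$ the
identity.\footnote{The quantities that we average are measurable. Indeed,
$\lambda_\xi=\lim_{j\to\infty}jT_\xi(1/j)$, and $\norm{\Lop_\omega^n\psi}_1$
is the supremum of
$\int_0^1\psi\cdot(\varphi\circ T_{\omega_n}\circ\cdots\circ T_{\omega_1})\,dx$
over $\varphi$ in a countable dense subset of the unit ball of $C([0,1])$.}

For $m,h\ge0$ and $B\ge1$, let
\[
\Kset(m,h)=\Bigl\{f:(0,1)\to[0,h]\ :\ f\text{ is non-increasing},\
\int_0^1f\,dx=m\Bigr\},
\qquad \Dcone_B=\Kset(1,B).
\]
Set $D=M/(1-\theta)$ and $A=2(D+1)$. Let $\ell$ be the least positive integer
such that
\begin{equation}\label{eq:ell}
A\theta^\ell\le\tfrac12,
\end{equation}
and put
\[
\kappa=M_1^{-\ell},\qquad r=1-\frac\kappa2\in\bigl(\tfrac12,1\bigr),
\qquad\rho=r^{1/\ell}.
\]
These constants depend only on $M_1$, $M$ and $\theta$. The following is
\cite[Theorem~2.1]{CL26}, with explicit values for its constants.

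\begin{theorem}[Cui--Lepp\"anen]\label{thm:main}
Assume \emph{(H1)--(H3)}, and let $B\ge1$. For all $f,g\in\Dcone_B$,
\begin{equation}\label{eq:annealed}
\E\norm{\Lop_\omega^n(f-g)}_1\le4B\rho^n,\qquad n\ge0.
\end{equation}
For each $0<c<\log(1/\rho)$ there is a non-negative $C_{B,c}\in L^1(\Pp)$ such
that, for almost every $\omega$,
\begin{equation}\label{eq:quenched}
\norm{\Lop_\omega^n(f-g)}_1\le C_{B,c}(\omega)e^{-cn}
\qquad\text{for all $n\ge0$ and all $f,g\in\Dcone_B$.}
\end{equation}
\end{theorem}

\section{The signed coupling argument}

Everything in this section holds for each fixed $\omega$.

\subsection{Upper and lower estimates}

Starting from $S_0=1$ and $R_0=0$, define functions of $\omega$ by
\begin{equation}\label{eq:SR}
S_n=\lambda_{\omega_n}^{-1}S_{n-1},\qquad
R_n=\lambda_{\omega_n}^{-1}R_{n-1}+M.
\end{equation}

\begin{lemma}\label{lem:bounds}
If $f\in\Kset(m,h)$ and $n\ge0$, then
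$\Lop_\omega^nf\in\Kset(m,R_nm+S_nh)$ and
\[
\Lop_\omega^nf(y)\ge M_1^{-n}(m-S_nhy),\qquad0<y<1.
\]
\end{lemma}

\begin{proof}
The case $n=0$ follows from $m=\int_0^yf+\int_y^1f\le hy+f(y)$.

Suppose that the lemma holds for $n-1$, and write $u=\Lop_\omega^{n-1}f$ and
$\xi=\omega_n$. By convexity, $u/T_\xi'$ is non-negative and non-increasing on
the domain of each branch. Since $b_{\xi,i}$ increases and $J_{\xi,i}$ starts
at $0$, every term of \eqref{eq:transfer} is non-negative and non-increasing
on $(0,1)$. Hence so is $L_\xi u$, and its integral is $m$. Using
$u\le R_{n-1}m+S_{n-1}h$ on the first branch and
$u(x)\le x^{-1}\int_0^xu\le m/x$ on the others, we get
\[
L_\xi u\le\frac{R_{n-1}m+S_{n-1}h}{\lambda_\xi}
+\sum_{i=2}^{N_\xi}\frac m{a_{\xi,i-1}\,T_\xi'(a_{\xi,i-1}+)}
\le R_nm+S_nh.
\]
The first branch is full and has slope between $\lambda_\xi$ and $M_1$. Thus
$x=b_{\xi,1}(y)$ is defined for every $y\in(0,1)$, and $x\le y/\lambda_\xi$.
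The first term of \eqref{eq:transfer} alone gives
\[
L_\xi u(y)\ge M_1^{-1}u(x)\ge M_1^{-n}(m-S_{n-1}hx)
\ge M_1^{-n}(m-S_nhy).\qedhere
\]
\end{proof}

\subsection{The coupling step}

For the $k$th block of $\ell$ maps, write
\[
\mathcal P_k=\Lop_{\sigma^{(k-1)\ell}\omega}^{\ell},\qquad
\widehat S_k=S_\ell(\sigma^{(k-1)\ell}\omega),\qquad
\widehat R_k=R_\ell(\sigma^{(k-1)\ell}\omega).
\]
Let $m_0=1$ and $h_0=B$, and iterate \eqref{eq:matrix}:
\begin{equation}\label{eq:recursion}
m_k=(1-\kappa)m_{k-1}+\kappa\widehat S_kh_{k-1},\qquad
h_k=\widehat R_km_{k-1}+2\widehat S_kh_{k-1}.
\end{equation}
These numbers are non-negative and depend only on $B$ and
$\omega_1,\ldots,\omega_{k\ell}$.

\begin{lemma}\label{lem:coupling}
For $f,g\in\Dcone_B$ and $k\ge0$, there are $u_k,v_k\in\Kset(m_k,h_k)$ with
$\Lop_\omega^{k\ell}(f-g)=u_k-v_k$.
\end{lemma}

\begin{proof}
Take $u_0=f$ and $v_0=g$. Given $u_{k-1}$ and $v_{k-1}$, set
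\[
t_k=\kappa(m_{k-1}-\widehat S_kh_{k-1})\in\mathbb R,\qquad
u_k=\mathcal P_ku_{k-1}-t_k,\qquad v_k=\mathcal P_kv_{k-1}-t_k.
\]
Then $u_k-v_k=\mathcal P_k(u_{k-1}-v_{k-1})=\Lop_\omega^{k\ell}(f-g)$. By
Lemma~\ref{lem:bounds}, the function $\mathcal P_ku_{k-1}$ is non-increasing,
has integral $m_{k-1}$, and satisfies
\[
t_k\le\mathcal P_ku_{k-1}\le\widehat R_km_{k-1}+\widehat S_kh_{k-1}.
\]
So $u_k$ is non-negative and non-increasing, with integral $m_{k-1}-t_k=m_k$.
Also $u_k\le h_k$, because $-t_k\le\widehat S_kh_{k-1}$. The same reasoning
applies to $v_k$.
\end{proof}

\section{Contraction in mean and exponential memory loss}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:SR} and independence, $\E S_n=\theta^n$ and
$\E R_n=M\sum_{j=0}^{n-1}\theta^j\le D$. We claim that
\begin{equation}\label{eq:mean}
\E m_k\le Br^k,\qquad\E h_k\le ABr^k.
\end{equation}
This is true for $k=0$. Assume it for $k-1$. The pair
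$(\widehat S_k,\widehat R_k)$ is independent of $(m_{k-1},h_{k-1})$, so taking
expectations in \eqref{eq:recursion} and using \eqref{eq:ell} gives
\begin{align*}
\E m_k&\le(1-\kappa+\kappa A\theta^\ell)Br^{k-1}
\le(1-\kappa/2)Br^{k-1}=Br^k,\\
\E h_k&\le(D+2A\theta^\ell)Br^{k-1}\le(D+1)Br^{k-1}
=\tfrac12ABr^{k-1}\le ABr^k.
\end{align*}
This proves \eqref{eq:mean}.

Put $Y_n=2m_{\lfloor n/\ell\rfloor}$. Transfer operators do not increase the
$L^1$ norm, so Lemma~\ref{lem:coupling} and \eqref{eq:mean} yield
\[
\sup_{f,g\in\Dcone_B}\norm{\Lop_\omega^n(f-g)}_1\le Y_n(\omega),
\qquad\E Y_n\le2Br^{n/\ell-1}\le4B\rho^n.
\]
Hence \eqref{eq:annealed} holds. So does \eqref{eq:quenched}, with
$C_{B,c}=\sum_{n\ge0}e^{cn}Y_n$, whose expectation is at most
$4B/(1-e^c\rho)<\infty$.
\end{proof}

\section{A consequence for bounded-variation densities}

The height estimate in \eqref{eq:mean} also controls the norm
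$\norm\psi_{\mathrm{BV}}=\norm\psi_{L^\infty}+\Var(\psi)$, where $\Var(\psi)$
is the least total variation of a representative of $\psi$. This strengthens
the $L^1$ estimates of \cite[Corollary~5.2]{CL26}.

\begin{corollary}
Assume \emph{(H1)--(H3)}. There are random variables $Z_n\ge0$ with
$\E Z_n\le18A\rho^n$ such that, almost surely,
\[
\norm{\Lop_\omega^n\psi}_{\mathrm{BV}}\le Z_n(\omega)\Var(\psi)
\]
for all $n\ge0$ and all real $\psi$ of bounded variation with
$\int_0^1\psi\,dx=0$. For $0<c<\log(1/\rho)$ we have $Z_n\le Ze^{-cn}$, where
$Z=\sum_{j\ge0}e^{cj}Z_j\in L^1(\Pp)$.
\end{corollary}

\begin{proof}
By scaling, suppose that $\Var(\psi)=1$. The Jordan decomposition writes
$\psi=f-g$ a.e., with $f$ and $g$ non-increasing and of oscillation at most
$1$. Their integrals agree, so adding a common constant makes both integrals
equal to $1$. Then $f,g\in\Dcone_2$.

Take $B=2$, and let $n=k\ell+j$ with $0\le j<\ell$. By
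Lemmas~\ref{lem:coupling} and~\ref{lem:bounds}, $\Lop_\omega^n\psi$ is a
difference of two non-increasing functions with values in $[0,H_n]$, where
\[
H_n=R_j(\sigma^{k\ell}\omega)\,m_k+S_j(\sigma^{k\ell}\omega)\,h_k.
\]
Its BV norm is therefore at most $Z_n:=3H_n$. Independence and
\eqref{eq:mean} give $\E H_n\le2(D+A)r^k\le6A\rho^n$. The integrability of $Z$
follows by summing a geometric series.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cui21}
H.~Cui, Decay of correlations and memory loss for Lasota--Yorke convex maps,
\emph{Dyn. Syst.} \textbf{36} (2021), no.~3, 404--415.

\bibitem{CL26}
H.~Cui and J.~Lepp\"anen, Exponential loss of memory for random Lasota--Yorke
convex maps with local average expansion, \emph{preprint} (2026),
arXiv:2610.25037.

\bibitem{FGM23}
C.~Fonte Sanchez, P.~Gabriel and S.~Mischler, On the Krein--Rutman theorem and
beyond, \emph{preprint} (2023), arXiv:2305.06652.

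\bibitem{GNS15}
S.~Galatolo, I.~Nisoli and B.~Saussol, An elementary way to rigorously
estimate convergence to equilibrium and escape rates,
\emph{J. Comput. Dyn.} \textbf{2} (2015), no.~1, 51--64, arXiv:1404.7113.

\bibitem{HM11}
M.~Hairer and J.~C.~Mattingly, Yet another look at Harris' ergodic theorem for
Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and
Applications VI}, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117,
arXiv:0810.2777.

\bibitem{LY82}
A.~Lasota and J.~A.~Yorke, Exact dynamical systems and the Frobenius--Perron
operator, \emph{Trans. Amer. Math. Soc.} \textbf{273} (1982), no.~1, 375--384.

\bibitem{SS14}
M.~Stenlund and H.~Sulku, A coupling approach to random circle maps expanding
on the average, \emph{Stoch. Dyn.} \textbf{14} (2014), no.~4, 1450008.

\end{thebibliography}
\end{document}
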